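\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}

\title{Aliased Information and Robust Learning Traps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Short-lived agents choose among information sources in order to predict an unknown quantity. We allow the sources to be nonlinear, and neither signals nor beliefs need be Gaussian. In the linear Gaussian model of Liang and Mu, society learns efficiently for generic signal structures. We show that this conclusion fails in general, and we identify the reason. Call a set of sources \emph{aliased} if it determines the quantity of interest locally but not globally. If the best set is aliased, learning is inefficient from every prior. Aliasing also creates learning traps on an open set of environments, with arbitrarily large losses. Without aliasing, the Gaussian characterization of long-run outcomes carries over. Directing slightly more than $\log t$ of the first $t$ agents restores efficiency in every environment, and this order cannot be reduced.
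\end{abstract}

\section{Introduction}
Precise measurements often admit more than one reading. An archaeologist can date a site by radiocarbon, but the calibration curve is not monotone, so a very accurate result may fit two dates a century apart. Cruder evidence, such as pottery styles, tells the two dates apart. A research community has to divide its effort between refining its leading estimate and ruling out the alternative. Will researchers who care only about their own predictions divide it well?

\citet{LM18,LM20} study this kind of question when beliefs are Gaussian and each source reports a linear function of the state plus Gaussian noise. They find that society can be trapped on inferior sources, but only if some set of fewer than $K$ sources identifies the quantity of interest, where $K$ is the dimension of the state. This requires an exact linear dependence. For generic signal structures, decentralized choices achieve the planner's speed of learning from every prior.

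We ask how much of that conclusion belongs to the economic problem and how much to the functional form. In our model the sources and the quantity of interest are arbitrary analytic functions of the state, the noise comes from any regular family, and the prior is any smooth density on a bounded domain. The answer turns on a property that linear sources cannot have. A set of sources is \emph{aliased} if it pins down the quantity of interest near the true state, yet generates identical data at a distant state where that quantity is different. We obtain three results.
\begin{itemize}
\item \emph{Inefficiency from every prior.} If the best set of sources is aliased, society almost surely fails to reach the planner's speed (Theorem \ref{thm:alias}).
\item \emph{Robust learning traps.} Society can rely forever on an inferior source while consulting the superior one infinitely often. This occurs with one state variable and two binary sources. It survives perturbation of the environment, and the loss can be arbitrarily large (Theorem \ref{thm:two}).
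\item \emph{No other new failure.} Without aliasing, and for generic priors, society learns exactly as fast as the best use of the sources whose means it comes to know (Theorem \ref{thm:general}). This extends the Gaussian characterization to, for example, logit, probit and Poisson sources.
\end{itemize}

The friction is that agents undervalue small doubts. If an alias has posterior probability $D$, it adds a term of order $D$ to every agent's expected loss. One further test of the alias is worth only of order $D^2$ to the agent who runs it. Refining the leading estimate at date $t$ is worth of order $1/t^2$. So agents stop testing once $D$ is of order $1/t$, and at that level the alias still accounts for a fixed share of their loss.

The remedy also differs from the Gaussian one. There, a single release of suitable information removes all traps. Here no finite release suffices. A policymaker succeeds in every environment by having each source observed slightly more than $\log t$ times by date $t$. When the best set is aliased, any policy that directs only $o(\log t)$ agents fails (Theorem \ref{thm:policy}).

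\subsection{Related Literature}
The closest work is \citet{LM18,LM20}. We take from it the timing, the payoffs, the notion of a spanning set, and the idea of bounding each period's gain in precision from below. In that model posterior variances are deterministic and have a closed form, as they do in \citet{LMS}. \citet{SY} study long-run choice among Gaussian sources with unknown biases. As in these papers, and in contrast to \citet{Ban} and \citet{BHW}, all signals are public.

Our benchmark is the locally $c$-optimal design of \citet{Elf} and \citet{Che}. That a locally optimal design can fail to identify the parameter globally is well known, and \citet{PP} propose static design criteria that guard against it. Our contribution is to determine what this failure does to decentralized Bayesian learning.

Existing general results on myopic design are positive. \citet{Pan} and \citet{Kuj} establish forms of asymptotic optimality for an experimenter who maximizes mutual information about the whole state. Under that objective a test of a doubt of size $D$ is worth of order $D$ rather than $D^2$. \citet{LZ} prove optimality of greedy rules based on Fisher information at the maximum likelihood estimate, in the tradition of \citet{Wyn}. Our agents instead maximize their Bayesian payoffs from predicting one quantity.

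The main technical step is an expansion of posterior covariances that holds when different sources are sampled at arbitrarily different rates. Normal approximations to the posterior under adaptive sampling, such as \citet{DNJ}, do not deliver covariances to the accuracy needed to rank sources.

The low value of a little information is a theme of \citet{RS}. Logarithmic sampling requirements are familiar from bandit problems \citep{LR} and from expected-improvement rules \citep{Ryz}. Our use of the summability of one-step gains follows \citet{Kuj} and \citet{BBG}.

\section{Framework}
The state $\theta$ lies in a bounded, connected, open set $\Theta\subset\R^K$ with smooth boundary. The payoff-relevant quantity is a nonconstant function $\omega(\theta)$. There are $N$ sources. An observation of source $i$ is a random vector $X_i\in\R^{d_i}$ with mean $\eta_i(\theta)$ and density $f_i(x\mid\eta_i(\theta))$ with respect to a $\sigma$-finite measure $\nu_i$. The functions $\omega$ and $\eta_i$ are real-analytic on a connected neighborhood of the closure $\overline\Theta$. For $S\subset[N]$ we write $\eta_S=(\eta_i)_{i\in S}$, and $\eta=\eta_{[N]}$. The symbol $\|\cdot\|$ denotes a $C^2$ norm.

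\begin{assumption}[Regular Noise]\label{as:noise}
For $e$ in a compact neighborhood $H_i$ of $\eta_i(\overline\Theta)$, the density $f_i(\cdot\mid e)$ is positive, has mean $e$, is $C^2$ in $e$, and has positive definite Fisher information $J_i(e)$. Moreover,
\[
\int\frac{\|f_i(x\mid\cdot)\|^2}{\min_{H_i}f_i(x\mid\cdot)}\,d\nu_i<\infty,\qquad
\int\big(|x|^2+\|\log f_i(x\mid\cdot)\|\big)\max_{H_i}f_i(x\mid\cdot)\,d\nu_i<\infty .
\]
\end{assumption}

\begin{assumption}[Identification]\label{as:id}
If $\theta,\theta'\in\overline\Theta$ and $\eta(\theta)=\eta(\theta')$, then $\omega(\theta)=\omega(\theta')$.
\end{assumption}

Assumption \ref{as:noise} covers additive Gaussian or logistic noise and Poisson counts. It also covers every source with finitely many outcomes of positive probability: let $X_i$ list the indicators of all outcomes but one.

A \emph{prior} is a $C^2$ density $p$ on $\R^K$ that is positive on $\Theta$ and zero elsewhere. Nature draws the true state $\theta^0$ from $p$. It then draws an independent i.i.d.\ sequence of observations for each source, and the $k$-th use of a source returns the $k$-th term of its sequence. A superscript $0$ marks a value at $\theta^0$.

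Agents $t=1,2,\dots$ move in turn. Each sees all past observations, takes one observation from a source of her choice, and predicts $\omega$ under quadratic loss. Ties are broken by any rule that does not depend on unobserved information. All results hold almost surely. When a hypothesis concerns $\theta^0$, the conclusion holds for almost every state that satisfies it.

\section{Preliminaries}
Let $m_i(t)$ be the number of observations of source $i$ up to date $t$, and let $A$ be the random set of sources observed infinitely often. Write $\E_t$ and $\Cov_t$ for posterior moments. Agent $t$'s expected loss, given the public history, is $V_t=\Var_t(\omega)$. Agent $t+1$ chooses the source with the largest \emph{gain}, or expected reduction in this variance:
\begin{equation}\label{eq:gain}
G_t(i)=\int\frac{\Cov_t\big(\omega,f_i(x\mid\eta_i)\big)^2}{\E_t f_i(x\mid\eta_i)}\,d\nu_i(x).
\end{equation}

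There are two senses in which a set of sources can determine $\omega$.

\begin{definition}
A set $S$ is \emph{spanning} if $\nabla\omega(\theta^0)$ lies in the row space of the Jacobian $\nabla\eta_S(\theta^0)$. It \emph{reveals} a function $g$ if $g$ is constant on the \emph{fiber} $\{\theta\in\overline\Theta:\eta_S(\theta)=\eta_S^0\}$. It is \emph{aliased} if it is spanning but does not reveal $\omega$. An \emph{alias} is a point of the fiber at which $\omega\neq\omega^0$.
\end{definition}

At almost every state, a set that reveals $\omega$ is spanning (Appendix \ref{app:generic}). In linear models the converse holds as well. We write $\overline S$ for the set of sources $j$ such that $S$ reveals $\eta_j$.

\section{Optimal Benchmark}
Put $a=\nabla\omega(\theta^0)$ and $C_i=J_i(\eta_i^0)^{1/2}\nabla\eta_i(\theta^0)$. The Fisher information about $\omega$ contained in $q_i$ observations of each source $i$ is
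\[
P(q)=\min_{u:\,a\cdot u=1}\ \sum_i q_i|C_iu|^2 .
\]
For a spanning set $B$, define $\phi(B)$ by
\begin{equation}\label{eq:minimax}
\frac1{\phi(B)^2}=\max_{\lambda\in\Delta(B)}P(\lambda)=\min_{u:\,a\cdot u=1}\ \max_{i\in B}|C_iu|^2 ,
\end{equation}
where $\Delta(B)$ is the simplex of frequency vectors on $B$. The second equality is the minimax theorem. A maximizer $\lambda$ is \emph{optimal for $B$}. We abbreviate $\phi=\phi([N])$.

\begin{theorem}\label{thm:bench}
Under any sampling rule, $\liminf_t tV_t\ge\phi^2$. Along any sequence of dates with $tV_t\to\phi^2$, every limit point of $m(t)/t$ is optimal for $[N]$. There is a rule under which $tV_t\to\phi^2$.
\end{theorem}

We call learning \emph{efficient} if $tV_t\to\phi^2$.

A set $B$ is \emph{nondegenerate} if its optimal $\lambda$ is unique, and some minimizer $u^*$ in (\ref{eq:minimax}) satisfies $|C_ju^*|<1/\phi(B)$ for every $j\in B$ with $\lambda_j=0$. For scalar sources this follows from the Unique Minimizer assumption of \citet{LM18}, applied to the vectors $C_i$, by strict complementarity in linear programming. When $[N]$ is nondegenerate, we write $\lambda^*$ for its optimal frequency vector and call the support $S^*$ of $\lambda^*$ the \emph{best set}.

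\section{Main Results}
We first describe two consequences of aliasing. We then give conditions for efficiency, and finally the general characterization from which those conditions follow.

\subsection{Inefficiency from Every Prior}
\begin{example}\label{ex:doubt}
Let $\Theta=(-1,1)$ and $\omega=\theta$. Two binary sources have success probabilities
\[
\eta_1=\tfrac14+\tfrac12\theta^2,\qquad \eta_2=\tfrac12+\epsilon\theta .
\]
For small $\epsilon$, source 1 is the best set except at states close to zero. It does not reveal the sign of $\theta$. A planner settles the sign with a vanishing fraction of observations from source 2, and so loses nothing in the long run. Short-lived agents do lose, as the next result shows.
\end{example}

\begin{theorem}\label{thm:alias}
Suppose $[N]$ is nondegenerate and the best set is aliased. Then, from every prior:
\begin{enumerate}
\item[(a)] $\limsup_t tV_t>\phi^2$, so learning is not efficient.
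\item[(b)] If every source has finitely many outcomes and $\nabla\eta_{S^*}(\theta^0)$ has rank $K$, then $\liminf_t tV_t>\phi^2$.
\end{enumerate}
\end{theorem}

The hypothesis is not a knife-edge. Suppose $S^*$ consists of $K$ scalar sources whose gradients are independent both at $\theta^0$ and at an alias in $\Theta$. By the inverse function theorem, the alias survives small changes in $\theta^0$ and $C^1$-small changes in $\omega$ and $\eta$. The strict inequalities that define nondegeneracy survive too.

\subsection{Learning Traps}\label{sec:traps}
Aliasing can also keep society on the wrong source. To show this, and to measure the losses, let $K=1$ and $\omega=\theta$, with two binary sources. Suppose the fiber of source 1 consists of $\theta^0$ and one alias $\theta'$. Let $\sigma_i^2=\eta_i^0(1-\eta_i^0)$, and define
\[
c_i=\frac{\eta_i'(\theta^0)}{\sigma_i},\qquad
\bar c_2=\frac{\eta_2(\theta')-\eta_2^0}{\sigma_2(\theta'-\theta^0)},\qquad
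R=\min\left\{\frac{\eta_2(\theta')}{\eta_2^0},\ \frac{1-\eta_2(\theta')}{1-\eta_2^0}\right\}.
\]
Thus $c_i^2$ is the Fisher information of source $i$, and $\phi^2=1/\max_i c_i^2$. The numbers $c_2$ and $\bar c_2$ are the tangent and secant slopes of source 2, in the same units.

\begin{theorem}\label{thm:two}
(a) Suppose $\eta_2'>0$ on $\overline\Theta$ and $c_2<|c_1|$. Then, from every prior,
\[
\liminf_t\frac{tV_t}{\phi^2}\ \ge\ 1+R\,\frac{|c_1|-c_2}{\bar c_2}.
\]
(b) Suppose $c_2>|c_1|>0>\bar c_2$ and $R>(c_2-|c_1|)/(c_2+|c_1|)$. Let source 2 become available only after date $T$. For every prior there is an almost surely finite $T_0$ such that, whenever $T\ge T_0$,
\[
m_2(t)\to\infty,\qquad m_2(t)=O(\log t),\qquad V_t\to0,\qquad \liminf_t\frac{tV_t}{\phi^2}\ge\frac{c_2^2}{c_1^2}.
\]
\end{theorem}

In Example \ref{ex:doubt}, the bound in (a) grows at least in proportion to $|\theta^0|/\epsilon$ as $\epsilon\to0$. So the loss from every prior can be arbitrarily large.

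In (b), a head start for the inferior source is enough to entrench it. Society returns to the superior source infinitely often and learns the state, but it never adopts that source. The belief at date $T$ is itself a prior, so the trap also occurs with positive probability from suitable priors when both sources are always available.

\begin{example}\label{ex:trap}
Let $\Theta=(-1,4)$ and $0<\alpha<1/5$, and set
\[
\eta_1=\tfrac12+\alpha\sin\theta,\qquad \eta_2=\tfrac12+\tfrac14\sin\theta-\epsilon\theta .
\]
At $\theta^0=0$ the alias is $\theta'=\pi$, and we have $c_1=2\alpha$, $c_2=\frac12-2\epsilon$, $\bar c_2=-2\epsilon$ and $R=1-2\pi\epsilon$. The conditions of (b) hold for small $\epsilon>0$. They are strict, so they also hold on an interval of states and for all $C^1$-nearby analytic sources. Assumption \ref{as:id} holds throughout, because $\eta_2-\eta_1/(4\alpha)$ remains strictly monotone. The loss factor $c_2^2/c_1^2$ is close to $1/(16\alpha^2)$, which can be arbitrarily large.
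\end{example}

\subsection{Efficient Information Aggregation}
We first ask whether society learns $\omega$ at all.

\begin{proposition}\label{prop:learn}
If $\omega$ is an affine function of $\eta$, then $V_t\to0$ from every prior. In general, fix any prior $p$. For Lebesgue-almost every $(r,s)\in\R\times\R^{\sum_i d_i}$, we have $V_t\to0$ from the prior proportional to $p\,e^{r\omega+s\cdot\eta}$.
\end{proposition}

Call a prior \emph{generic} if $V_t\to0$ almost surely under it. By the proposition, every prior has arbitrarily small perturbations that are generic.

\begin{corollary}\label{cor:eff}
Suppose the prior is generic and no set of sources is aliased. Then $tV_t\to\phi(\overline A)^2$, and every limit point of $m(t)/t$ is optimal for $\overline A$. If in addition every spanning set reveals $\eta$, learning is efficient.
\end{corollary}

For example, let $\omega=\theta_1$ and $\eta_i=g_i(b_i\cdot\theta)$, where $g_i'$ never vanishes. This includes logit, probit and Poisson regression. No set is aliased, and $\overline A$ consists of the sources whose vectors $b_j$ lie in the span of $\{b_i:i\in A\}$. Society therefore ends up using the best sources within a subspace, as in Theorem 2(b) of \citet{LM18}. If every spanning set spans $\R^K$, learning is efficient.

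\subsection{Characterization of Long-Run Outcomes}
Let $\chi:\R\to[0,1]$ be smooth, equal to one near zero, and zero outside $(-\delta,\delta)$. Here $\delta>0$ is a small constant, supplied by Lemma \ref{lem:generic}, that separates $\omega^0$ from its value at every alias. Society's \emph{doubt} is
\[
D_t=\E_t\big[1-\chi(\omega-\omega^0)\big].
\]
It is a smoothed version of the posterior probability that $\omega$ is far from its true value.

\begin{theorem}\label{thm:general}
From every prior, exactly one of the following occurs.
\begin{enumerate}
\item[(i)] \emph{Incomplete learning.} $A$ does not reveal $\omega$, and $V_t$ has a positive limit.
\item[(ii)] \emph{Lingering doubt.} $A$ reveals $\omega$ and $\limsup_t tD_t>0$. In this case some subset of $A$ is aliased, $V_t\to0$, and $\limsup_t tV_t>\phi(A)^2$.
\item[(iii)] \emph{Conditional efficiency.} $A$ reveals $\omega$ and $tD_t\to0$. In this case $tV_t\to\phi(\overline A)^2$, and every limit point of $m(t)/t$ is optimal for $\overline A$. If $\overline A$ is nondegenerate, $A$ is exactly the support of its optimal frequency vector.
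\end{enumerate}
\end{theorem}

For generic priors, then, there are just two ways to be inefficient. Society may abandon sources before it can interpret them, so that $\phi(\overline A)>\phi$. This is the trap of Liang and Mu. Or it may sustain a doubt that does not vanish faster than $1/t$. Corollary \ref{cor:eff} follows at once, since its hypotheses exclude (i) and (ii).

\section{Intuitions for Main Results}
This section is informal. Consider the setting of Section \ref{sec:traps} at a late date, after mostly observing source 1. The posterior has one peak near $\theta^0$, with variance $v$, and a small peak near $\theta'$. Let $s$ be the variance due to the second peak, divided by $v$. Then
\[
V\approx v(1+s),\qquad G(1)\approx v^2c_1^2,\qquad G(2)\approx v^2(c_2+\bar c_2s)^2 .
\]
Observations of source 1 shrink $v$ and leave the odds of the alias unchanged, so they raise $s$. Observations of source 2 tend to lower $s$.

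When $c_2$ and $\bar c_2$ are both positive and $c_2<|c_1|$, agents turn to source 2 only after $s$ reaches a positive threshold. They leave it as soon as $s$ falls below that threshold. The doubt is therefore never removed.

When the slopes have opposite signs, a success from source 2 suggests that $\theta$ is higher within the main peak, but also shifts weight toward the lower of the two peaks. For an interval of values of $s$, these effects nearly cancel and the better source looks uninformative. If a single observation cannot carry $s$ across that interval, society never gets below it.

For the positive results we must show that, apart from the doubt, agents rank sources as they would in the linearized model. The difficulty is that $\omega$ may be known to within $t^{-1/2}$ while other directions of the state are barely known. We need their covariances with $\omega$ up to an error of $o(1/t)$, far below the product of the standard deviations. We obtain this by sorting sources according to how often they have been used and integrating out one group at a time, starting with the least used.

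\section{Interventions}
A one-time release of information with a positive $C^2$ likelihood only changes the prior. By Theorem \ref{thm:alias}, it cannot restore efficiency when the best set is aliased. This contrasts with Proposition 4 of \citet{LM18}.

Suppose instead that a policymaker dictates the source used in some periods, possibly on the basis of the history. Let $F(t)$ count the dictated periods up to date $t$. The other agents choose as before.

\begin{theorem}\label{thm:policy}
(a) Suppose $F(t)=o(t)$ and the policy ensures that $m_i(t)/\log t\to\infty$ for every $i$. Then learning is efficient, in every environment and from every prior.

(b) Suppose $[N]$ is nondegenerate and the best set is aliased. Then, for every policy and prior, $\liminf_t F(t)/\log t>0$ on the event that learning is efficient.
\end{theorem}

For instance, it suffices to assign about $(\log t)^2$ of the first $t$ agents to each source. This policy uses no knowledge of the sources, the prior or the quantity of interest. It removes incomplete learning, lingering doubt and the abandonment of sources together.

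\section{Conclusion}
Whether short-lived agents acquire information efficiently depends on a global property of the sources, which Fisher information does not record. When no set of sources is aliased, the linear Gaussian model describes the long run correctly. When some set is aliased, inefficiency can be robust and large, and lasting support for neglected sources is needed to remove it in general.

Our analysis has limits. The state space is bounded, so the results parallel those for Gaussian priors rather than contain them. We treat quadratic loss, and we compare posterior expected losses path by path. In outcome (ii) we describe long-run frequencies only for the environments of Theorem \ref{thm:two}. A general description of that outcome remains open.

\appendix
\section{Appendix}
Sections \ref{app:generic}--\ref{app:branch} develop the tools, and the remaining sections prove the results in order. Constants $c,C>0$ may depend on the path but not on $t$, and may change from line to line. Distances between values of $\eta$ and $\omega$ use the maximum norm. Unless stated otherwise, the sampling rule is arbitrary.

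\subsection{Generic States}\label{app:generic}
\begin{lemma}\label{lem:generic}
For almost every $\theta^0$, we have $a\ne0$ and there is a $\delta>0$ with the following property. Let $g$ be any of the maps $\eta_S$ or $(\eta_S,\omega)$. Let $y$ be any list of coordinates of $g-g^0$ whose gradients at $\theta^0$ form a basis of the row space of $\nabla g(\theta^0)$. Then, on a neighborhood of $\{\theta\in\overline\Theta:|g-g^0|\le\delta\}$, the map $y$ is a submersion and $g=\psi(y)$ for a single analytic function $\psi$. Moreover, $\{\theta\in\overline\Theta:g=g^0\}$ is the closure of its intersection with $\Theta$.
\end{lemma}

\begin{proof}
The zero set of a nonzero analytic function on a connected open set is null. So almost every $\theta^0$ has $a\neq0$, and $\nabla g(\theta^0)$ has the maximal rank $r$ of $\nabla g$. The case $r=0$ is trivial.

Fix a list $y$ of $r$ coordinates of $g$, not yet centered. By the constant rank theorem, the set where $\nabla y$ has rank $r$ is covered by countably many open sets on which $g=\psi_k(y)$, with $\psi_k$ analytic on a ball. Call a value of $y$ exceptional if it is a critical value of $y$ or of $y|_{\partial\Theta}$, or if two of the $\psi_k$ agree at it without agreeing on the intersection of their balls. The exceptional values form a null set, by Sard's theorem and analyticity. So does their preimage in the set where $y$ is a submersion.

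Suppose $y(\theta^0)$ is not exceptional. Then $y$ is a submersion at every point where $g=g^0$. The functions $\psi_k$ attached to these points agree at $y(\theta^0)$, and hence near it. Compactness gives one $\psi$ and one $\delta$. Finally, the level set is transversal to $\partial\Theta$, which gives the last claim.
\end{proof}

Fix such a $\theta^0$. When $g=\eta_S$, we call $y$ a \emph{chart} for $S$ and put $O_S=\{|\eta_S-\eta_S^0|<\delta\}$. Two consequences will be used repeatedly.
\begin{enumerate}
\item[(G1)] If $S$ is spanning, then $\omega$ is an analytic function of $y$ on $O_S\cap\{|\omega-\omega^0|\le\delta\}$. Hence $|\omega-\omega^0|>\delta$ at every alias. If there is an alias, there is one in $\Theta$.
\item[(G2)] If $S$ reveals $\omega$, then $S$ is spanning and $\omega$ is an analytic function of $y$ near the fiber. The same holds with $\eta_j$ in place of $\omega$: its gradients lie in the row space of $\nabla\eta_S(\theta^0)$, and it is an analytic function of $y$ near the fiber.
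\end{enumerate}
For (G1), apply the lemma to $(\eta_S,\omega)$. For (G2), note that near $\theta^0$ the fiber is a manifold with tangent space $\ker\nabla\eta_S(\theta^0)$, and then apply the lemma to $(\eta_S,\omega)$ or $\eta_{S\cup\{j\}}$.

For a $C^2$ function $h$ that vanishes outside $\Theta$, let $[h]_S(y)$ be the density of the image of $h\mathbf 1_{O_S}\,d\theta$ under $y$. Use a partition of unity and local coordinates in which $y$ is a projection. This shows that $[h]_S$ is $C^2$ near $0$. Its derivatives of order at most two at $y$ are bounded by a constant times those of $h$ on the level set $\{\eta_S=\psi(y)\}$. If $h\ge0$ and $h$ is positive somewhere on the fiber, then $[h]_S(0)>0$.

Let $\ell_{i,q}(e)$ be the average of $\log[f_i(X_i\mid\eta_i^0)/f_i(X_i\mid e)]$ over the first $q$ terms of source $i$'s sequence. By Assumption \ref{as:noise} and the strong law in $C^2(H_i)$, we may fix a path on which $\ell_{i,q}\to\mathrm{KL}_i$ in $C^2$ for every $i$. The limit is the Kullback--Leibler divergence. It vanishes only at $\eta_i^0$, where its Hessian is $J_i(\eta_i^0)$. For sources with finitely many outcomes, the law of the iterated logarithm lets us also assume that $\nabla\ell_{i,q}(\eta_i^0)=O(q^{-2/5})$.

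\subsection{Posterior Covariances}\label{app:cov}
At late dates the posterior is proportional to $\tilde p\exp\big(-\sum_{i\in A}m_i(t)\,\ell_{i,m_i(t)}(\eta_i)\big)$. Here $\tilde p$ is the prior times the likelihood of the finitely many observations from outside $A$.

Call a sequence of dates \emph{tiered} if $A$ splits into tiers $A_1,\dots,A_L$ with scales $Q_l\to\infty$, such that $Q_{l+1}/Q_l\to0$ and $m_i(t)/Q_l\to\kappa_i\in(0,\infty)$ for $i\in A_l$. Every sequence has a tiered subsequence. It therefore suffices to prove limits and bounds along tiered sequences.

Let $S_l=A_1\cup\dots\cup A_l$. Choose blocks $z_l$ of coordinates of $\eta_{A_l}-\eta_{A_l}^0$, possibly empty, so that $y_l=(z_1,\dots,z_l)$ is a chart for $S_l$. Write $O_l$ and $[\cdot]_l$ for $O_{S_l}$ and $[\cdot]_{S_l}$. Put
\[
\Lambda_l=\sum_{i\in A_l}m_i(t)\,\ell_{i,m_i(t)}(\eta_i),\qquad \Lambda_{>l}=\sum_{k>l}\Lambda_k .
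\]
Let $B^l$ be the matrix $\sum_{i\in A_l}\kappa_iC_i'C_i$ in the coordinates $y_l$, partitioned according to $(y,z)=(y_{l-1},z_l)$. The block $B^l_{zz}$ is positive definite, because $z_l$ consists of coordinates of $\eta_{A_l}$.

\paragraph{Laplace's method.} We use the following standard fact. Let $\zeta$ be a cutoff on a ball, equal to one on the concentric ball of half the radius. Let $w_n$ have Hessian between $bI$ and $b^{-1}I$, and a minimizer $\hat z_n$ in the concentric ball of a quarter of the radius. Let $Q_n\to\infty$. Under the density proportional to $\zeta e^{-Q_nw_n}$, the variable $\sqrt{Q_n}(z-\hat z_n)$ has density at most $Ce^{-b|x|^2/2}$. Hence functions $g_n,h_n$ with bounded gradients have covariance $O(1/Q_n)$. Suppose also that $\hat z_n\to0$, and that $\nabla^2w_n\to B$, $\nabla g_n\to\alpha$ and $\nabla h_n\to\beta$ along every sequence of points tending to $0$. Then dominated convergence gives $Q_n\Cov(g_n,h_n)\to\alpha'B^{-1}\beta$.

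\begin{lemma}\label{lem:tiers}
Let $\tilde p\ge0$ be any fixed $C^2$ function that vanishes outside $\Theta$ and is positive at $\theta^0$. Along a tiered sequence, consider the probability measures $\mu_t\propto\tilde p\,e^{-\Lambda_1-\dots-\Lambda_L}$. Let $\mathcal G_l$ be the $\sigma$-field generated by $\eta_{S_l}$, with $\mathcal G_0$ trivial. For $h\in C^2$, put $h_l=\E[h\mid\mathcal G_l]$. Let $\gamma_L(h)$ be the gradient of $[h\tilde p]_L/[\tilde p]_L$ at $0$, and define
\begin{equation}\label{eq:rec}
\gamma_{l-1}(h)=\gamma_l^y(h)-B^l_{yz}(B^l_{zz})^{-1}\gamma_l^z(h).
\end{equation}
\begin{enumerate}
\item[(a)] For each $\epsilon>0$ there is a $c>0$ such that $\mu_t(|\eta_{S_l}-\eta_{S_l}^0|>\epsilon)\le e^{-cQ_l}$ for large $t$.
\item[(b)] $Q_l\,\E\big[\Cov(g_l,h_l\mid\mathcal G_{l-1})\big]\to\gamma_l^z(g)'(B^l_{zz})^{-1}\gamma_l^z(h)$. The left side is bounded in absolute value by $C\|g\|\|h\|$.
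\end{enumerate}
\end{lemma}

\begin{proof}
Put $Z_l=[\tilde p\,e^{-\Lambda_{>l}}]_l$. Near $y_l=0$ we have $h_l=[h\tilde p\,e^{-\Lambda_{>l}}]_l/Z_l$. With $Q_{L+1}=1$, we prove by downward induction on $l$ that, on a fixed neighborhood of $0$,
\begin{equation}\label{eq:ind}
\|\log Z_l\|=O(Q_{l+1}),\qquad |\nabla h_l|=O(\|h\|),\qquad \nabla h_l\to\gamma_l(h),
\end{equation}
where the last limit holds along every sequence of points tending to $0$. For $l=L$ this is clear, since $Z_L$ and $h_L$ do not depend on $t$.

Assume (\ref{eq:ind}) for $l$, and write $Q=Q_l$. Regard $W=\Lambda_l-\log Z_l$ as a function of $(y,z)$. By (\ref{eq:ind}), $W/Q$ converges in $C^2$ to $w=\sum_{i\in A_l}\kappa_i\mathrm{KL}_i(\eta_i)$. This function is nonnegative, vanishes at $0$, and has Hessian $B^l$ there.

\emph{Step 1: localization.} Take a small $r>0$ and a smooth cutoff $\zeta(z)$ equal to one for $|z|\le r/2$ and zero for $|z|\ge r$. As a function of $\theta$, set $\zeta=0$ outside $O_l$. It is smooth where $\eta_{S_{l-1}}$ is close to its true value. For $|y|\le r'$, with $r'$ small,
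\[
Z_{l-1}(y)=\int\zeta(z)e^{-W(y,z)}\,dz+\big[(1-\zeta)\tilde p\,e^{-\Lambda_l-\Lambda_{>l}}\big]_{l-1}(y).
\]
On the part of the level set that contributes to the second term, $|\eta_{A_l}-\eta_{A_l}^0|\ge r/2$. So $\Lambda_l\ge3cQ$ there, for a $c>0$ that does not depend on $r'$. Also $\|\Lambda_l\|=O(Q)$ and $\|\Lambda_{>l}\|=o(Q)$. The second term therefore has $C^2$ norm at most $e^{-2cQ}$. Since $w(0)=0$, the first term is at least $e^{-cQ}$ once $r'$ is small enough.

The same bound on the second term holds, up to a factor $C\|h\|$, when $h$ is inserted. Thus, up to errors that are exponentially small in $Q$, we may compute $\log Z_{l-1}$, $h_{l-1}$, their derivatives, and conditional covariances using the density in $z$ proportional to $\zeta e^{-W(y,\cdot)}$.

\emph{Step 2: differentiation.} For $r$ and $r'$ small, Laplace's method applies to this density uniformly in $|y|\le r'$. Its mode tends to $0$ along any sequence with $y\to0$. Differentiating under the integral gives, up to the errors of Step 1,
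\begin{gather*}
\nabla\log Z_{l-1}=-\E W_y,\qquad \nabla^2\log Z_{l-1}=-\E W_{yy}+\Var(W_y),\\
\nabla h_{l-1}=\E\nabla_yh_l-\Cov(h_l,W_y).
\end{gather*}
The $z$-gradient of $W_y$ is $O(Q)$. So $\Var(W_y)=O(Q)$ and $\Cov(h_l,W_y)=O(\|h\|)$. Along any sequence with $y\to0$, the latter covariance tends to $B^l_{yz}(B^l_{zz})^{-1}\gamma_l^z(h)$. This proves (\ref{eq:ind}) for $l-1$.

\emph{Step 3: conclusions.} By Step 1, given $|y|\le r'$, the conditional probability of leaving $O_l\cap\{|z|\le r\}$ is at most $e^{-cQ_l}$. As $r$ can be taken arbitrarily small, (a) follows by upward induction on $l$.

By Laplace's method, $Q_l\Cov(g_l,h_l\mid y)$ is $O(\|g\|\|h\|)$ for $|y|\le r'$, and it tends to the limit in (b) along any sequence with $y\to0$. Part (a) for $l-1$ now gives (b).
\end{proof}

\begin{lemma}\label{lem:limit}
For $i\in A$ and $\epsilon>0$, the posterior probability of $\{|\eta_i-\eta_i^0|>\epsilon\}$ is at most $e^{-c\,m_i(t)}$ for large $t$. The posterior converges weakly to the measure $\mu_\infty(h)=[h\tilde p]_A(0)/[\tilde p]_A(0)$, whose support is the fiber of $A$. In particular $V_t$ converges, and its limit is zero if and only if $A$ reveals $\omega$.
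\end{lemma}

\begin{proof}
If the first claim failed for every $c>0$, a tiered subsequence would contradict Lemma \ref{lem:tiers}(a). The second claim follows from the first and the continuity of $[h\tilde p]_A/[\tilde p]_A$. The support is the whole fiber by the last statement of Lemma \ref{lem:generic}.
\end{proof}

Now suppose that $A$ reveals $\omega$. Let $q(t)$ be $m(t)$ with the coordinates outside $A$ set to zero. Put $v_t=1/P(q(t))$, and let $u_t$ be the minimizer in the definition of $P(q(t))$. We regard $u_t$ as a vector in the coordinates of a chart for $A$. By (G2), $C_ju_t$ is well defined for every $j\in\overline A$. Note that $v_t\ge\phi(A)^2/t$.

\begin{lemma}\label{lem:key}
Suppose $A$ reveals $\omega$. Then $u_t$ is bounded, and the following hold.
\begin{enumerate}
\item[(a)] $V_t=(1+o(1))v_t+O(D_t)$ and $V_t\ge(1-o(1))v_t+cD_t$.
\item[(b)] Along any sequence of dates with $D_t=o(v_t)$, and for every $j\in\overline A$,
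\begin{equation}\label{eq:lin}
G_t(j)=v_t^2\big(|C_ju_t|^2+o(1)\big).
\end{equation}
\item[(c)] If no subset of $A$ is aliased, then $D_t=o(v_t)$.
\item[(d)] Suppose $\nabla\eta_S(\theta^0)$ has rank $K$. Consider a sequence of dates along which $m_i(t)/t$ is bounded away from zero for $i\in S$, and $m_j(t)\ge t^{1/5}$ for a source $j$ with finitely many outcomes. Then (\ref{eq:lin}) holds for $j$, with no condition on $D_t$.
\end{enumerate}
\end{lemma}

\begin{proof}
Work along a tiered sequence, in the coordinates $y_L$. Let $k$ be the first index for which $S_k$ is spanning. The blocks of $a$ satisfy $a_k\ne0$ and $a_l=0$ for $l>k$.

\emph{The linear model.} Put $M=\sum_iq_i(t)C_i'C_i$, so that $v_t=a'M^{-1}a$ and $u_t=M^{-1}a/v_t$. Sources in tier $l$ contribute only to the first $l$ blocks of rows and columns of $M$. So if we divide block row $l$ of $M$ by $Q_l$, for each $l$, the result converges to a block lower-triangular matrix $\mathsf T$. Block row $l$ of $\mathsf T$ is $(B^l_{zy},B^l_{zz},0)$, and $\mathsf T$ is invertible. It follows that $Q_kM^{-1}a\to\xi$, where
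\begin{equation}\label{eq:xi}
\xi_l=0\ \ (l<k),\qquad B^k_{zz}\xi_k=a_k,\qquad B^l_{zy}\xi_{<l}+B^l_{zz}\xi_l=0\ \ (l>k).
\end{equation}
Hence $Q_kv_t\to a\cdot\xi>0$ and $u_t\to\xi/(a\cdot\xi)$. In particular $u_t$ is bounded.

\emph{The local posterior.} Let $\Cov^\chi$ denote covariance under the posterior reweighted by $\chi(\omega-\omega^0)$. Lemma \ref{lem:tiers} applies to this measure. Let $h$ be a $C^2$ function of $(\eta_{\overline A},\omega)$. By (G2), $h$ is a function of $y_L$ near the fiber of $A$, so $\gamma_L(h)=\nabla h$. The law of total covariance gives
\[
\Cov^\chi(\omega,h)=\sum_{l\le k}\E\big[\Cov(\omega_l,h_l\mid\mathcal G_{l-1})\big]+\E\big[\Cov(\omega,h\mid\mathcal G_k)\big].
\]
By (G1), $\omega$ is a function of $y_k$ on $O_k$ under this measure. So the last term is $O(\|h\|e^{-cQ_k})$, and $\gamma_k^z(\omega)=a_k$. The terms with $l<k$ are $O(\|h\|/Q_l)$, which is $o(1/Q_k)$. The term with $l=k$, multiplied by $Q_k$, tends to $\gamma_k^z(h)\cdot\xi_k$. By (\ref{eq:rec}) and (\ref{eq:xi}), the number $\gamma_l(h)\cdot\xi_{\le l}$ is the same for all $l\ge k$. So this limit equals $\nabla h\cdot\xi$. We conclude that
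\begin{equation}\label{eq:cov}
\Cov^\chi(\omega,h)=v_t\big(\nabla h\cdot u_t+o(1)\big),\qquad |\Cov^\chi(\omega,h)|\le Cv_t\|h\| .
\end{equation}

\emph{Parts (a) and (b).} The posterior is a mixture of the local posterior, with weight $1-D_t$, and a measure under which $|\omega-\omega^0|$ is bounded away from zero. Hence $\Cov_t(\omega,h)=\Cov^\chi(\omega,h)+O(D_t\|h\|)$. By Lemma \ref{lem:limit}, $D_t\to0$ and $\E_t\omega\to\omega^0$. Taking $h=\omega$ gives (a).

For (b), take $h=f_j(x\mid\eta_j)$ in (\ref{eq:gain}). After division by $v_t^2$, the integrand is at most $C\|f_j(x\mid\cdot)\|^2/\min f_j(x\mid\cdot)$, which is integrable. Also $\E_tf_j(x\mid\eta_j)\to f_j(x\mid\eta_j^0)$. Dominated convergence and the definition of $J_j$ give (\ref{eq:lin}).

\emph{Part (c).} Here $S_k$ reveals $\omega$. By compactness, $\chi(\omega-\omega^0)=1$ whenever $\eta_{S_k}$ is close enough to its true value. So $D_t\le e^{-cQ_k}=o(v_t)$.

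\emph{Part (d).} Now $S\subset A_1$ and $k=1$. We may take $z_1$ from the coordinates of $\eta_S$, and all later blocks are empty. Let $h=f_j(x\mid\eta_j)$, and let $\tilde h$ be a $C^2$ function of $\eta_S$ that agrees with $h$ near $\theta^0$. By Lemma \ref{lem:generic} for $\eta_{S\cup\{j\}}$, we have $h=\tilde h$ whenever $\eta_{S\cup\{j\}}$ is close to its true value. This event fails with posterior probability $O(e^{-ct^{1/5}})=o(v_t)$.

Apply Lemma \ref{lem:tiers} to the posterior itself. Since $\tilde h$ is $\mathcal G_1$-measurable, $\Cov_t(\omega,\tilde h)=\Cov_t(\omega_1,\tilde h)$. By (G2) and (\ref{eq:rec}), $\gamma_1(\omega)=a$ and $\gamma_1(\tilde h)=\nabla h$. So $\Cov_t(\omega,h)=v_t(\nabla h\cdot u_t+o(1))$. Summing over the outcomes $x$ in (\ref{eq:gain}) gives (\ref{eq:lin}).
\end{proof}

\subsection{Dynamics of Myopic Choice}\label{app:dyn}
In this section agents choose myopically, except in $F(t)$ dictated periods. The main model has $F\equiv0$.

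Let $\Phi(q)$ be the minimum of $\sum_iq_i|C_iu|^2$ over a fixed affine set, and let $u$ attain it. Writing $e_j$ for the $j$-th unit vector, we have
\begin{equation}\label{eq:incr}
\Phi(q+e_j)\ge\Phi(q)+\frac{q_j}{q_j+1}|C_ju|^2 .
\end{equation}
Indeed, for any feasible $u'$, the first-order condition gives $\sum_iq_i|C_iu'|^2\ge\Phi(q)+q_j|x|^2$ with $x=C_j(u'-u)$. The minimum over $x$ of $q_j|x|^2+|C_ju+x|^2$ is the last term of (\ref{eq:incr}).

Note also that $P$ is upper semicontinuous, being a minimum of linear functions. So if $A\subset B$ and $P(q(t))/t\to1/\phi(B)^2$ along a sequence, every limit point of $m(t)/t$ along it is optimal for $B$.

\begin{lemma}\label{lem:speed}
Suppose $A$ reveals $\omega$, $D_t=o(v_t)$ and $F(t)=o(t)$. Then $tv_t$ and $tV_t$ both converge to $\phi(\overline A)^2$.
\end{lemma}

\begin{proof}
By (\ref{eq:lin}) and (\ref{eq:minimax}), a source $i$ chosen voluntarily at a late date satisfies
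\[
|C_iu_t|^2\ge\max_{j\in\overline A}|C_ju_t|^2-o(1)\ge1/\phi(\overline A)^2-o(1).
\]
By (\ref{eq:incr}), $P(q(t))$ then rises by at least $1/\phi(\overline A)^2-o(1)$. It never falls, and it never exceeds $t/\phi(\overline A)^2$. This gives the limit of $tv_t$. Lemma \ref{lem:key}(a) gives that of $tV_t$.
\end{proof}

\begin{lemma}\label{lem:outside}
Let $B\supset A$ be nondegenerate, with optimal vector $\lambda$ supported on $S$. Suppose $A$ reveals $\omega$, $tv_t\to\phi(B)^2$ and $tD_t\to0$. Then $n_t:=\sum_{j\notin S}m_j(t)\le C(F(t)+1)$.
\end{lemma}

\begin{proof}
We have $m(t)/t\to\lambda$. So $S\subset A$, and $S$ is the first tier of every tiered sequence. Let $u^*$ be as in the definition of nondegeneracy. Both $u^*$ and every limit point of $u_t$ minimize $\sum_i\lambda_i|C_iu|^2$ subject to $a\cdot u=1$. By strict convexity of the square, $C_iu_t\to C_iu^*$ for $i\in S$.

Define
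\[
\Phi(q)=\min\Big\{\sum_{j\in A\setminus S}q_j|C_ju|^2:\ C_iu=C_iu^*\text{ for all }i\in S\Big\},
\]
and let $\tilde u_t$ be the minimizer at $q(t)$. Along a tiered sequence, the first-order conditions say that block rows $2,\dots,L$ of $M$ annihilate both $u_t$ and $\tilde u_t$. The first blocks of these two vectors differ by $o(1)$. Since $\mathsf T$ is block triangular and invertible, $u_t-\tilde u_t\to0$.

Suppose $j\notin S$ is chosen voluntarily at a late date. By (\ref{eq:lin}), and because $\phi(S)=\phi(B)$, we have $|C_ju_t|^2\ge1/\phi(B)^2-o(1)$. So by (\ref{eq:incr}), $\Phi$ rises by at least $1/\phi(B)^2-o(1)$, and it never falls. On the other hand, taking $u=u^*$ shows that $\Phi(q(t))\le(1-\epsilon)n_t/\phi(B)^2$ for a fixed $\epsilon\in(0,1)$. Therefore
\[
(1-\epsilon/2)(n_t-F(t))\le(1-\epsilon)n_t+C,
\]
which is the claim.
\end{proof}

\begin{lemma}\label{lem:log}
Suppose $[N]$ is nondegenerate and $S^*$ is aliased. If learning is efficient, then $\liminf_tF(t)/\log t>0$.
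\end{lemma}

\begin{proof}
By Lemma \ref{lem:limit}, $A$ reveals $\omega$. By Lemma \ref{lem:key}(a) and the bound $tv_t\ge\phi^2$, we have $tv_t\to\phi^2$ and $tD_t\to0$. So $S^*\subset A$, and Lemma \ref{lem:outside} gives $n_t\le C(F(t)+1)$.

Let $y$ be a chart for $S^*$. Under the prior, the conditional expectation of $1-\chi(\omega-\omega^0)$ given $y$ is continuous, and by (G1) it is positive at $y=0$. Observations from $S^*$ do not change conditional beliefs given $\eta_{S^*}$. The other observations reweight these beliefs by a factor between $e^{-Cn_t}$ and $e^{Cn_t}$, since the functions $\ell_{j,q}$ are uniformly bounded. The posterior of $\eta_{S^*}$ concentrates at its true value. Hence $D_t\ge ce^{-Cn_t}$ for large $t$. As $tD_t\to0$, we get $n_t\ge c\log t$, and the claim follows.
\end{proof}

\begin{lemma}\label{lem:zero}
If $F\equiv0$, then almost surely $\omega$ is uncorrelated with every coordinate of $\eta$ under $\mu_\infty$.
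\end{lemma}

\begin{proof}
The gains of the chosen sources have expected sum at most $V_0$. So $\max_jG_t(j)\to0$ almost surely. For a unit vector $b$, the Cauchy--Schwarz inequality gives
\[
\Cov_t(\omega,b\cdot\eta_j)^2=\Cov_t(\omega,b\cdot X_j)^2\le G_t(j)\Var_t(b\cdot X_j),
\]
where $X_j$ is a fresh observation. The last factor is bounded by Assumption \ref{as:noise}. Now apply Lemma \ref{lem:limit}.
\end{proof}

\subsection{Isolated Aliases}\label{app:branch}
Suppose all sources have finitely many outcomes, and $\nabla\eta_S(\theta^0)$ has rank $K$. By Lemma \ref{lem:generic}, the fiber of $S$ is a finite subset $\{\theta^0,\dots,\theta^J\}$ of $\Theta$. Each $\theta^k$ has a small neighborhood, or \emph{branch}, that the chart $y$ maps diffeomorphically onto a common ball. Define
\[
\rho_k=\frac{p(\theta^k)\,\mathcal L(\theta^k)}{|\det\nabla y(\theta^k)|},
\]
where $\mathcal L$ is the likelihood of the observations from outside $S$.

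\begin{lemma}\label{lem:branch}
Consider any sequence of count vectors in which each count in $S$ is of exact order $Q\to\infty$, and the other counts are $O(Q^{1/4})$. Then branch $k$ has posterior probability $(1+o(1))\rho_k/\sum_{k'}\rho_{k'}$. The complement of the branches has probability at most $e^{-cQ}$.
\end{lemma}

\begin{proof}
On branch $k$, the posterior density of $y$ is proportional to $b_k(y)e^{-\Lambda(y)}$. The function $\Lambda$ comes from the observations in $S$ and is the same on all branches. Also $b_k(0)=\rho_k$, and $\log(b_k/\rho_k)$ has $C^2$ norm $O(Q^{1/4})$. Off the branches, the observations in $S$ contribute at least $cQ$ to the negative log-likelihood ratio. This gives the second claim.

The Hessian of $\Lambda$ is at least $cQ\,I$, and its gradient at $0$ is $O(Q^{3/5})$. So on each branch the mode is $O(Q^{-2/5})$, and by Laplace's method a fraction $1-o(1)$ of the branch's mass lies in $\{|y|\le Q^{-1/3}\}$. On that set $b_k(y)/\rho_k\to1$ uniformly. This gives the first claim.
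\end{proof}

\subsection{Proof of Theorem \ref{thm:bench}}
If $A$ does not reveal $\omega$, then $tV_t\to\infty$ by Lemma \ref{lem:limit}. Otherwise, Lemma \ref{lem:key}(a) and $tv_t\ge\phi^2$ give the lower bound. They also show that $tV_t\to\phi^2$ along a sequence forces $tv_t\to\phi^2$ and $tD_t\to0$ along it. The statement about frequencies follows from upper semicontinuity of $P$. The policy in Theorem \ref{thm:policy}(a), proved below, attains the bound. \qed

\subsection{Proof of Theorem \ref{thm:alias}}
Part (a) follows from Theorem \ref{thm:bench} and Lemma \ref{lem:log} with $F\equiv0$.

For (b), suppose instead that $tV_t\to\phi^2$ along some sequence of dates $t_n$. Then $A$ reveals $\omega$. Along that sequence, $P(q(t))/t\to1/\phi^2$, $m(t)/t\to\lambda^*$ and $tD_t\to0$. Hence $S^*\subset A$. The inclusion is strict, because $S^*$ does not reveal $\omega$.

\emph{Step 1: frequencies stay near $\lambda^*$.} By the rank condition, the minimizer defining $P(\lambda)$ is continuous in $\lambda$ near $\lambda^*$, and it equals $u^*$ at $\lambda^*$. We can therefore fix $\epsilon>0$ so small that the inequality
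\begin{equation}\label{eq:near}
P(q(t))/t\ge1/\phi^2-\epsilon
\end{equation}
has two consequences. The frequencies of the sources in $S^*$ are bounded away from zero, and $|C_ju_t|\le1/\phi-c$ for all $j\in A\setminus S^*$.

Consider a late date at which (\ref{eq:near}) holds, and apply Lemma \ref{lem:key}(d). Some source in $S^*$ has gain at least $v_t^2(1/\phi^2-o(1))$. So no source $j\notin S^*$ with $m_j(t)\ge t^{1/5}$ is chosen. If a source in $S^*$ is chosen, $P(q(t))$ rises by at least $1/\phi^2-o(1)$, by (\ref{eq:incr}). Thus, if (\ref{eq:near}) holds at dates $t_n,\dots,t-1$, then
\[
P(q(t))\ge P(q(t_n))+(t-t_n)\big(1/\phi^2-o(1)\big)-Ct^{1/5},
\]
where $o(1)\to0$ as $n\to\infty$. For $n$ large, this implies (\ref{eq:near}) at date $t$. By induction, (\ref{eq:near}) holds at all late dates. Consequently $m_j(t)=O(t^{1/5})$ for $j\notin S^*$.

\emph{Step 2: the doubt stays of order $1/t$.} There are infinitely many dates $\tau$ at which agent $\tau+1$ chooses a source outside $S^*$. At these dates $\liminf\tau D_\tau>0$. Otherwise Lemma \ref{lem:key}(b) would apply along a subsequence, and a source in $S^*$ would be strictly better.

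By Lemma \ref{lem:branch} and (G1),
\[
D_t=(1+o(1))\hat D_t+O(e^{-ct}),\qquad \hat D_t=\sum_{k:\ \theta^k\text{ is an alias}}\rho_k\Big/\sum_k\rho_k .
\]
The quantity $\hat D_t$ changes only when a source outside $S^*$ is observed. It then changes by a bounded factor, because there are finitely many outcomes. For large $t$, let $\tau+1\le t$ be the last such period. Then $\hat D_t\ge c\hat D_\tau\ge c'/\tau\ge c'/t$. This contradicts $t_nD_{t_n}\to0$. \qed

\subsection{Proof of Theorem \ref{thm:two}}
Consider $q$ observations of source 1 and $n$ of source 2. Let $\rho=\rho_1/\rho_0$ be the odds of the alias from Section \ref{app:branch}, with $S=\{1\}$. It depends on $n$ but not on $q$. In both parts $\eta_2(\theta')\ne\eta_2^0$, so the strong law gives $\rho\le Ce^{-cn}$ for all $n$. Put
\[
\Delta=\theta'-\theta^0,\qquad v=\frac1{c_1^2q},\qquad s=\frac{\rho\Delta^2}{v}.
\]
An observation of source 1 raises $s$. An observation of source 2 multiplies $s$ by at least $R$, and $R<1$.

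Suppose $q\to\infty$ and $n=O(q^{1/4})$. By Laplace's method, the covariance of $\theta$ and a smooth function $h$ is $v(h'(\theta^0)+o(1))$ on the true branch and $O(v)$ on the other. Lemma \ref{lem:branch} and the law of total covariance give
\begin{equation}\label{eq:twocov}
\Cov(\theta,h)=h'(\theta^0)\,v+\frac{\rho\,\Delta\,\big(h(\theta')-h(\theta^0)\big)}{(1+\rho)^2}+o(v+\rho).
\end{equation}
For a binary source, $G(i)=\Cov(\theta,\eta_i)^2/\big(\E\eta_i\,(1-\E\eta_i)\big)$. So if $s$ is bounded,
\begin{equation}\label{eq:twogain}
G(1)=v^2\big(c_1^2+o(1)\big),\qquad G(2)=v^2\big((c_2+\bar c_2s)^2+o(1)\big).
\end{equation}
If $n\to\infty$, then $\rho\to0$, and (\ref{eq:twocov}) with $h=\theta$ gives
\begin{equation}\label{eq:twovar}
V=(1+o(1))\,v\,(1+s).
\end{equation}

\emph{Part (a).} By Lemma \ref{lem:zero}, $\theta$ and the strictly increasing function $\eta_2(\theta)$ are uncorrelated under $\mu_\infty$. So $\mu_\infty$ is a point mass, and $A$ reveals $\theta$. Since source 1 is aliased, $2\in A$, and $\overline A=\{1,2\}$.

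At late dates with $m_2(t)\ge t^{1/5}$, Lemma \ref{lem:limit} gives $D_t=o(1/t)$. By (\ref{eq:lin}) the gains are then $v_t^2(c_i^2+o(1))$, so source 1 is chosen. Hence $m_2(t)=O(t^{1/5})$, and (\ref{eq:twogain}) and (\ref{eq:twovar}) apply.

Source 2 is chosen infinitely often. By (\ref{eq:twogain}), at those dates $s\ge(|c_1|-c_2)/\bar c_2-o(1)$. After such an observation $s$ is at least $R$ times its previous value, and it then rises until the next one. So $\liminf s\ge R(|c_1|-c_2)/\bar c_2$. Since $tv\to1/c_1^2=\phi^2$, the claim follows from (\ref{eq:twovar}).

\emph{Part (b).} By the condition on $R$, we can choose $s_-$ and $s_+$ with
\[
\frac{c_2-|c_1|}{|\bar c_2|}<s_-<Rs_+<s_+<\frac{c_2+|c_1|}{|\bar c_2|}.
\]
On $[s_-,s_+]$ we have $|c_2+\bar c_2s|<|c_1|$. Take $T_0$ so large that the following hold for all $q\ge T_0$:
\begin{enumerate}
\item If $n=0$, then $s\ge s_-$.
\item If $s\ge s_-$, then $n\le C\log q\le q^{1/4}$.
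\item If $n\le q^{1/4}$ and $s\in[s_-,s_+]$, then $G(1)>G(2)$.
\end{enumerate}
The first is possible because $s$ is proportional to $q$, the second because $\rho\le Ce^{-cn}$, and the third by (\ref{eq:twogain}).

Let $T\ge T_0$. We claim that $s\ge s_-$ at every date $t\ge T$. This holds at $T$ by property 1. If $s\in[s_-,s_+]$, properties 2 and 3 show that source 1 is chosen, and $s$ rises. If $s>s_+$, the next value is at least $Rs_+>s_-$, whichever source is chosen. This proves the claim, and property 2 gives $m_2(t)=O(\log t)$.

If $m_2(t)$ were bounded, $\rho$ would eventually be a positive constant. Then (\ref{eq:twocov}) would give $G_t(1)\to0$ and $\liminf G_t(2)>0$, a contradiction. So $m_2(t)\to\infty$. By (\ref{eq:twovar}), $V_t\to0$ and $\liminf tV_t\ge1/c_1^2$. Finally, $\phi^2=1/c_2^2$. \qed

\subsection{Proof of Proposition \ref{prop:learn}}
If $\omega$ is affine in $\eta$, Lemma \ref{lem:zero} shows that $\omega$ has zero variance under $\mu_\infty$.

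For the second claim, fix a set $A$ and finite counts for the sources outside it. There are countably many such choices. Given a state $\theta^0$ as in Lemma \ref{lem:generic} and the outside observations $x$, let $\mu$ be the limit measure of Lemma \ref{lem:limit} for the prior $p$. For the tilted prior, the limit measure is proportional to $e^{r\omega+s\cdot\eta}\mu$. The covariance of $\omega$ and $\eta$ under it is
\[
\partial_r\nabla_s\log\int e^{r\omega+s\cdot\eta}\,d\mu ,
\]
which is analytic in $(r,s)$.

If this vanishes identically, the moment generating function factorizes, so $\omega$ and $\eta$ are independent under $\mu$. By Assumption \ref{as:id}, $\omega$ is a function of $\eta$. It must then be constant under $\mu$. So whenever $A$ does not reveal $\omega$, the covariance vanishes only on a null set of $(r,s)$.

By Fubini's theorem, for almost every $(r,s)$, the pairs $(\theta^0,x)$ at which $A$ does not reveal $\omega$ and the covariance vanishes form a null set. Here the reference measure is the product of Lebesgue measure and copies of the $\nu_j$. The law of $(\theta^0,x)$ is absolutely continuous with respect to it. By Lemma \ref{lem:zero}, the realized set $A$ therefore reveals $\omega$ almost surely. \qed

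\subsection{Proof of Theorem \ref{thm:general}}
The three cases are exclusive and exhaustive by their defining conditions. Lemma \ref{lem:limit} gives the conclusion of (i), and gives $V_t\to0$ in the other two cases.

In case (ii), Lemma \ref{lem:key}(a) and $tv_t\ge\phi(A)^2$ give $\limsup tV_t>\phi(A)^2$. If no subset of $A$ were aliased, Lemma \ref{lem:key}(c) and Lemma \ref{lem:speed} would give $D_t=o(v_t)=o(1/t)$, which is false in this case.

In case (iii) we have $D_t=o(v_t)$. Lemma \ref{lem:speed} gives the speed of learning, and upper semicontinuity of $P$ gives the frequencies. If $\overline A$ is nondegenerate, apply Lemma \ref{lem:outside} with $B=\overline A$ and $F\equiv0$. It shows that sources outside the optimal support are observed only finitely often. \qed

\subsection{Proof of Theorem \ref{thm:policy}}
In (a) we have $A=[N]$, which reveals $\omega$ by Assumption \ref{as:id}. By compactness, $\chi(\omega-\omega^0)=1$ whenever $\eta$ is close enough to $\eta^0$. Lemma \ref{lem:limit} then gives
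\[
D_t\le\sum_ie^{-c\,m_i(t)}=o(1/t).
\]
So $D_t=o(v_t)$, and Lemma \ref{lem:speed} gives $tV_t\to\phi^2$. Part (b) is Lemma \ref{lem:log}. \qed

\end{document}
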